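# PROPER CONDITIONAL DISTRIBUTIONS AND THE IDEAL OF NULL SETS

Claude

*Autonomous unpublished manuscript*

Let $P$ be a probability measure on a standard space, and $\mathcal A$ the $\sigma$-field of Borel sets invariant under a Borel equivalence relation. A finitely additive, $P$-measurable conditional distribution given $\mathcal A$ is called normal if it depends only on the observed atom of $\mathcal A$ and is concentrated on that atom. One is known to exist when $\mathcal A$ is countably generated or is a tail $\sigma$-field. It is shown that one exists for all $P$ and $\mathcal A$ if and only if the additivity and the cofinality of the Lebesgue null ideal coincide. This equality is already equivalent to existence in a single case, that of an i.i.d. uniform sequence given its unordered set of values. Existence is also undecidable in ZFC for Wiener measure given the Cameron–Martin invariant events. If measurability for the completion of $\mathcal A$ is required, there is a counterexample in ZFC.

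**1. Introduction and motivations.** Throughout, $(\Omega,\mathcal B)$ is a standard Borel space, $P$ a probability measure on $\mathcal B$, and $\mathcal A\subset\mathcal B$ a sub-$\sigma$-field. We fix a regular conditional distribution (r.c.d.) $\mu$ for $P$ given $\mathcal A$, and write $\mu(B)$ for the function $\omega\mapsto\mu(\omega)(B)$. A *null set* is any subset of a Borel set of measure zero. Define

$$H(\omega)=\bigcap_{\omega\in A\in\mathcal A}A,\qquad G=\{(x,y):H(x)=H(y)\},\qquad [C]=\bigcup_{\omega\in C}H(\omega).$$

The sets $H(\omega)$ are the *atoms* of $\mathcal A$, and $C$ is *saturated* if $C=[C]$. Call $\mathcal A$ *analytic* if it contains all saturated Borel sets and $G$ is analytic. Call it *regular* if, in addition, $G$ is Borel (cf. [4]). Thus a regular $\sigma$-field consists of the Borel sets invariant under some Borel equivalence relation. Tail, symmetric and shift-invariant $\sigma$-fields are regular.

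A conditional distribution is *proper* if it gives probability one to what has been observed. An everywhere proper r.c.d. need not exist even for countably generated $\mathcal A$ [5]. For the three classical $\sigma$-fields just named there is none [4], and it can happen that $\mu(\omega)(H(\omega))=0$ a.s. [17]. Berti and Rigo [3] asked what is left of properness. They proved that $\mu(\omega)(H(\omega))\in\{0,1\}$ a.s. if $\mathcal A$ is regular, and that $\mu(\omega)$ is a.s. 0–1 on $\mathcal A$ if $\mathcal A$ is a tail $\sigma$-field.

Behind these results lies an older question, going back to Blackwell and Dubins [4]: can properness be kept in full by relaxing the other requirements? Let $\kappa$ map $\Omega$ into the *finitely additive* probabilities on $\mathcal B$. Borrowing the adjective from [4], we call $\kappa$ a *normal conditional distribution* (n.c.d.) if

$$\kappa(x)=\kappa(y)\quad\text{whenever }H(x)=H(y),\tag{1}$$

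$$\kappa(\omega)(B)=1\quad\text{whenever }H(\omega)\subset B\in\mathcal B,\tag{2}$$

$$\kappa(B)=\mu(B)\ \text{ a.s.}\quad\text{for each }B\in\mathcal B.\tag{3}$$

Such maps are also known as measurable disintegrations. By (2), $\kappa(\omega)(A)=I_A(\omega)$ for all $A\in\mathcal A$ and all $\omega$. For regular $\mathcal A$, therefore, $\kappa$ obeys both 0–1 laws of [3] everywhere, and with the correct values.

Measurability can be understood in two ways, and we treat both. Condition (3) makes $\kappa(B)$ measurable for the $P$-completion of $\mathcal B$. We call $\kappa$ *strict* if each $\kappa(B)$ is measurable for $\mathcal A_P$, the completion of $\mathcal A$ under $P|\mathcal A$. In the strict case (1) costs nothing, since one can evaluate $\kappa$ at a chosen point of each atom.

Blackwell and Dubins [4] obtained existence for countably generated $\mathcal A$. Dubins [7] showed that finite additivity is unavoidable for the tail $\sigma$-field of coin tossing. Dubins and Heath [8] proved existence for all tail $\sigma$-fields, and Maitra and Ramakrishnan [16] extended this to tail-like sub-$\sigma$-fields of perfect, $\aleph_1$-generated spaces. If measurability is given up instead, countably additive disintegrations exist whenever $G$ is coanalytic [2]; see also [9]. To our knowledge, existence of a n.c.d. given a general regular $\sigma$-field has not been settled.

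The answer involves the ideal $\mathcal N$ of null sets for Lebesgue measure $\lambda$ on $\mathbb T=\mathbb R/\mathbb Z$. We use the following cardinals:

- $\operatorname{add}(\mathcal N)$ is the least number of null sets whose union is not null;
- $\operatorname{cof}(\mathcal N)$ is the least size of a family of null sets such that every null set is included in one of them;
- $\operatorname{non}(\mathcal N)$ is the least size of a nonnull set;
- $\operatorname{cov}(\mathcal N)$ is the least number of null sets covering $\mathbb T$.

They are the same for all nonatomic probabilities on standard spaces. Clearly $\aleph_1\le\operatorname{add}(\mathcal N)\le\operatorname{cof}(\mathcal N)$. The equality

$$\operatorname{add}(\mathcal N)=\operatorname{cof}(\mathcal N)\tag{4}$$

follows from the continuum hypothesis, and also from Martin's axiom. It fails in the Cohen model and in the random real model. In the latter, $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$. See [1] for these facts.

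Two examples will be central.

EXAMPLE 1 [*The unordered sample*]. Let $\Omega=\mathbb T^{\mathbb N}$ and $P=\lambda^{\mathbb N}$, and let $\mathcal A$ consist of the Borel sets invariant under *all* permutations of the coordinates. Two sequences are permutations of each other exactly when every term of either occurs equally often in both. This is a Borel condition, so $\mathcal A$ is regular. If $x$ has distinct coordinates, observing $H(x)$ means observing the set $S(x)=\{x_1,x_2,\ldots\}$. By the Hewitt–Savage law, $\mu=P$ a.s.

EXAMPLE 2 [*Wiener measure*]. Let $\Omega=\mathbb R^{\mathbb N}$, let $P$ make the coordinates i.i.d. $N(0,1)$, and let $\mathcal A=\{B\in\mathcal B:B+\ell^2=B\}$. Again $\mathcal A$ is regular and $\mu=P$ a.s. The Lévy–Ciesielski coefficients embed Wiener space linearly in $\Omega$, as a member of $\mathcal A$ of probability one, and map the Cameron–Martin space onto $\ell^2$. So this example amounts to conditioning Brownian motion on the events invariant under Cameron–Martin shifts.

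Our main result, Theorem 7, is that *a n.c.d. exists for every $P$ and every regular $\mathcal A$ if and only if* (4) *holds, and that this happens if and only if one exists in Example* 1. Sufficiency comes from Theorem 4, which under (4) characterizes existence for arbitrary sub-$\sigma$-fields. Theorem 9 shows that existence in Example 2 is also independent of ZFC. In both examples every n.c.d. is strict. For general regular $\sigma$-fields, Theorem 10 disproves the existence of strict n.c.d.'s in ZFC.

**2. When normal conditional distributions exist.** After some preliminaries, we prove the general existence theorem and then list cases where (4) is not needed. Standard facts on Borel and analytic sets are taken from [15].

2.1. *Basic facts.* Consider the conditions

$$\mu(B)=0\ \text{ a.s. on }[B]^c,\quad\text{for each }B\in\mathcal B;\tag{5}$$

$$\text{if }Y\in\mathcal B\text{ and }P(Y)=1,\text{ then }[Y]\supset A\text{ for some }A\in\mathcal A\text{ with }P(A)=1.\tag{6}$$

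LEMMA 3. *A n.c.d. is strict if and only if* (6) *holds. Moreover, if $\mathcal A$ is analytic, then:*

(i) *every saturated $P$-measurable set differs from a member of $\mathcal A$ by a null set;*

(ii) *condition* (5) *holds;*

(iii) *a map $\kappa$ satisfying* (1) *and* (2) *is a n.c.d. provided each $\kappa(B)$ is $P$-measurable with integral $P(B)$.*

PROOF. Let $\kappa$ be a strict n.c.d. and $P(Y)=1$. The set $\{\kappa(Y)=1\}$ is in $\mathcal A_P$, has probability one, and is included in $[Y]$ by (2). This gives (6). Conversely, for any n.c.d., the set $\{\kappa(B)=\mu(B)\}$ is saturated and includes a Borel set of probability one. Under (6) it includes a member of $\mathcal A$ of probability one, so $\kappa$ is strict.

(i) Let $D$ be saturated and $P$-measurable. Take Borel sets $C_0\subset D$ and $C\subset D^c$ with $P(C_0\cup C)=1$. If a Borel set $C_n$ is disjoint from $[C]$, then $[C_n]$ and $[C]$ are disjoint analytic sets. By Lusin's separation theorem, some Borel $C_{n+1}\supset[C_n]$ is disjoint from $[C]$. Then $A=\bigcup_nC_n$ is Borel and saturated, and $C_0\subset A\subset C^c$.

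(ii) Since $[B]$ is analytic, (i) gives $A\in\mathcal A$ which differs from $[B]^c$ by a null set. Then $E(I_A\mu(B))=P(A\cap B)=0$.

(iii) By (1) and (i), $\kappa(B)$ is a.s. equal to an $\mathcal A$-measurable function. By (2), $I_A\kappa(B)=\kappa(A\cap B)$ for $A\in\mathcal A$. Integrating gives (3). □

2.2. *The general existence theorem.* The idea is to move $\mu(\omega)$ onto $H(\omega)$ along an increasing family of fields, for as long as this is possible. Transfinite constructions of this type are familiar from lifting theory; see [19]. We need the theorem of Cichoń, Kamburelis and Pawlikowski [6]: there is a family of $\operatorname{cof}(\mathcal N)$ Borel sets of positive Lebesgue measure such that every Borel set of positive measure includes one of them up to a null set.

THEOREM 4. *Assume* (4), *and let $\mathcal A$ be any sub-$\sigma$-field of $\mathcal B$. Then $P$ has a n.c.d. given $\mathcal A$ if and only if* (5) *holds. In particular, it has one whenever $\mathcal A$ is analytic.*

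PROOF. Necessity follows from (3), since (2) forces $\kappa(B)=0$ on $[B]^c$.

Assume (5) and let $\tau=\operatorname{add}(\mathcal N)=\operatorname{cof}(\mathcal N)$. The measure $P$ consists of countably many point masses and a nonatomic part which, if nonzero, is isomorphic to a multiple of $\lambda$. So a union of fewer than $\tau$ $P$-null sets is $P$-null. There is also a family of at most $\tau$ Borel $P$-null sets such that each $P$-null set is included in one of them. Subtract these from the sets supplied by [6], and add the singletons of positive mass. This gives Borel sets $D_\alpha$, $\alpha<\tau$, of positive probability, such that each Borel set of positive probability includes some $D_\alpha$. Taking a maximal disjoint subfamily, we see that each $B\in\mathcal B$ includes a countable disjoint union of $D_\alpha$'s having probability $P(B)$.

For $\alpha\le\tau$, let $\mathcal F_\alpha$ be the field generated by $\{D_\beta:\beta<\alpha\}$. Call $\alpha$ *admissible* for $\omega$ if

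$$\mu(\omega)(F)=0\quad\text{whenever }F\in\mathcal F_\alpha\text{ and }F\cap H(\omega)=\varnothing.$$

The ordinal $0$ is admissible, and $\mathcal F_\alpha=\bigcup_{\beta<\alpha}\mathcal F_\beta$ for limit $\alpha$. Hence there is a largest admissible ordinal $\alpha(\omega)\le\tau$. Like $\mu(\omega)$, it depends only on $H=H(\omega)$. By admissibility,

$$F\cap H\mapsto\mu(\omega)(F),\qquad F\in\mathcal F_{\alpha(\omega)},$$

is a well-defined finitely additive probability on a field of subsets of $H$. By the Hahn–Banach theorem it extends to a finitely additive probability $m_H$ on all subsets of $H$. Choose one extension for each atom and set

$$\kappa(\omega)(B)=m_{H(\omega)}(B\cap H(\omega)).$$

Conditions (1) and (2) hold.

Fix $\beta<\tau$. If $\kappa(\omega)(D_\beta)\ne\mu(\omega)(D_\beta)$, then $\beta+1$ is not admissible for $\omega$, that is,

$$\omega\in\bigcup_{F\in\mathcal F_{\beta+1}}\big(\{\mu(F)>0\}\setminus[F]\big).$$

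By (5), this is a union of fewer than $\tau$ null sets. Thus $\kappa(D_\beta)=\mu(D_\beta)$ a.s.

Given $B\in\mathcal B$, take countably many disjoint $D_{\beta_j}\subset B$ of total probability $P(B)$. Finite additivity of $\kappa(\omega)$ and countable additivity of $\mu(\omega)$ yield

$$\kappa(B)\ge\sum_j\kappa(D_{\beta_j})=\sum_j\mu(D_{\beta_j})=\mu(B)\quad\text{a.s.}$$

The same inequality for $B^c$ gives (3). The last assertion follows from Lemma 3. □

2.3. *Cases needing no extra axiom.* Call a Borel equivalence relation *good* if every probability has a n.c.d. given its invariant Borel sets. Recall that $G$ *reduces* to a relation $G'$ on $\Omega'$ if $G=\{(x,y):(f(x),f(y))\in G'\}$ for some Borel $f:\Omega\to\Omega'$. The next result develops the theorem of Dubins and Heath, and parts of it may be folklore. It shows where counterexamples cannot be found.

PROPOSITION 5. *A Borel equivalence relation $G$ is good in each of the following cases:* (a) *its classes are countable;* (b) *it reduces to a good relation;* (c) *it is the union of an increasing sequence of good relations.*

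PROOF. Fix $P$, and let $\operatorname{Lim}$ denote the limit along a free ultrafilter on $\mathbb N$.

(a) By [10], $G$ is the union of the graphs of Borel involutions $T_1,T_2,\ldots$. Let $\mu_j$ be a r.c.d. given the $T_j$-invariant sets, chosen so that $\mu_j(x)\{x,T_jx\}=1$ for all $x$. The kernel $R=\sum_j2^{-j}\mu_j$ preserves $P$ and acts on $L^2(P)$ as a convex combination of orthogonal projections. So a Borel function $h$ fixed by $R$ in $L^2(P)$ is fixed by each $\mu_j$. There is then a Borel set $W$ of probability one such that $h(x)=h(T_jx)$ whenever $x,T_jx\in W$. Hence $\{h>c\}$ agrees on $W$ with $[W\cap\{h>c\}]\in\mathcal A$, for each real $c$.

The fixed space of $R$ is therefore $L^2(\mathcal A)$. By Hopf's ergodic theorem for Markov operators, the averages $R_n=n^{-1}\sum_{k<n}R^k$ satisfy $R_n(B)\to\mu(B)$ outside a Borel null set $N_B$.

Take a Borel set $Y$ of probability one on which every $P\circ T_j^{-1}$ is absolutely continuous with respect to $P$. Then $[N_B\cap Y]=\bigcup_jT_j(N_B\cap Y)$ is null. Choose a point $r(H)$ in each atom $H$, lying in $Y$ whenever $H$ meets $Y$, and let

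$$\kappa(\omega)(B)=\operatorname{Lim}_nR_n(r(H(\omega)))(B).$$

Then (1) and (2) hold, and $\kappa(B)=\mu(B)$ on $Y\setminus[N_B\cap Y]$.

(b) Let $f$ be the reduction and $\kappa'$ a n.c.d. for $P'=P\circ f^{-1}$. Let $\nu(y)$ be the usual conditional law of $P$ given $f=y$. It is concentrated on $\{f=y\}$ for all $y$ in a Borel set $Y$ with $P'(Y)=1$. If $\kappa'(f(\omega))(Y)=1$, which holds a.s., put

$$\kappa(\omega)(B)=\int\nu(y)(B)\,\kappa'(f(\omega))(dy).$$

On each remaining atom use the unit mass at one of its points. Then (1) and (2) hold. Approximating $y\mapsto\nu(y)(B)$ uniformly by simple functions shows that $\kappa(B)$ is $P$-measurable with integral $P(B)$. Now apply Lemma 3(iii).

(c) Take a n.c.d. $\kappa_n$ for the $n$th relation and let $\kappa(B)=\operatorname{Lim}_n\kappa_n(B)$. Conditions (1) and (2) are immediate, and (3) follows from reverse martingale convergence. □

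Proposition 5 covers tail $\sigma$-fields. It also covers the invariant $\sigma$-field of any Borel action of a locally compact second countable group, since the orbit relation reduces to one with countable classes [14]. Neither amenability nor quasi-invariance of $P$ is needed.

**3. When normal conditional distributions fail to exist.** The three subsections treat Example 1, Example 2 and strictness, by independent arguments.

3.1. *The unordered sample.* We work in Example 1. For a nonempty open $O\subset\mathbb T$, let $P_O=\lambda(\cdot\mid O)^{\mathbb N}$.

Tsirelson [18] showed that unordered infinite samples from two strictly positive densities have the same distribution. In contrast, $P_O$ and $P$ are mutually singular on $\mathcal A$ if $\lambda(O)<1$. The next lemma, suggested by Tsirelson's result, shows that a *fixed* event nevertheless fails to separate them for a large class of sets $O$.

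LEMMA 6. *Let $Y\in\mathcal B$ with $P(Y)=1$. There are $Z\in\mathcal A$ and $M\in\mathcal N$ such that $Z\subset[Y]$ and*

$$P_O(Z)=1\quad\text{whenever }O\text{ is open and }O\supset t+\mathbb Q\text{ for some }t\notin M.$$

PROOF. Fix a compact $K\subset Y$ with $P(K)>0$. A *position* is a map $u:F\to\mathbb T$, where $F\subset\mathbb N$ is finite and possibly empty. Let

$$k(u)=\lambda^{\mathbb N\setminus F}\{v:(u,v)\in K\}.$$

For $j\notin F$, let $u_{j,s}$ be the extension of $u$ taking the value $s$ at $j$, and define

$$A_j(u)=\{s\in\mathbb T:k(u_{j,s})>0\}.$$

By Fubini's theorem, $k$ is Borel on each $\mathbb T^F$, and $\lambda(A_j(u))>0$ whenever $k(u)>0$.

Let $Z$ be the set of those $x$ with distinct coordinates such that every injective position $u:F\to S(x)$ with $k(u)>0$ satisfies

$$A_j(u)\cap\big(S(x)\setminus u(F)\big)\neq\varnothing\quad\text{for all }j\notin F,\tag{7}$$

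$$S(x)\setminus u(F)\subset\bigcup_{j\notin F}A_j(u).\tag{8}$$

The positions in question have the form $x\circ\sigma$, where $\sigma$ ranges over the countably many injections of finite subsets of $\mathbb N$ into $\mathbb N$. So $Z$ is Borel. It is invariant under permutations, hence $Z\in\mathcal A$.

Let $x\in Z$, and start from the empty position, at which $k=P(K)>0$. At step $n$, use (7) to put $n$ in the domain and then (8) to put $x_n$ in the range, if they are not there already. This produces increasing injective positions $u_n$ with $k(u_n)>0$, whose union $y$ is a permutation of $x$. Each $u_n$ extends to a point of $K$, and these points converge to $y$. Thus $y\in K$, which proves $Z\subset[Y]$.

We next record two facts about typical positions. First, fix $u\in\mathbb T^F$. The function $v\mapsto k(u_{j,v_j})-k(u)$ is the orthogonal projection of $v\mapsto I_K(u,v)$ on the centered functions of $v_j$. These subspaces are mutually orthogonal, so

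$$\sum_{j\notin F}\int\big(k(u_{j,s})-k(u)\big)^2\,\lambda(ds)\le1.$$

Hence $k(u_{j,s})\to k(u)$ as $j\to\infty$ for almost all $s$, and

$$\lambda\Big(\bigcup_{j\notin F}A_j(u)\Big)=1\quad\text{whenever }k(u)>0.\tag{9}$$

Second, let $C_j(u)$ be the closed support of the restriction of $\lambda$ to $A_j(u)$. If $k(u)>0$, then $C_j(u)+\mathbb Q$ has positive measure and is invariant under rational rotations, so it has measure one. Thus each of the countably many Borel sets

$$R_{F,j}=\{(u,t)\in\mathbb T^F\times\mathbb T:k(u)>0,\ t\notin C_j(u)+\mathbb Q\}$$

is null. By Fubini's theorem there is $M\in\mathcal N$ such that, for $t\notin M$, all their $t$-sections are $\lambda^F$-null.

Let $t\notin M$ and let $O\supset t+\mathbb Q$ be open. For almost every $u$ with $k(u)>0$, the set $O$ meets $C_j(u)$, and therefore

$$\lambda(O\cap A_j(u))>0\quad\text{for all }j\notin F.\tag{10}$$

Under $P_O$, the coordinates are a.s. distinct. Fix an injection $\sigma:F\to\mathbb N$. The law of $u=x\circ\sigma$ is absolutely continuous with respect to $\lambda^F$. The other coordinates are i.i.d. with law $\lambda(\cdot\mid O)$ and independent of $u$. So, $P_O$-a.s. on $\{k(u)>0\}$, condition (7) follows from (10), and (8) follows from (9). Since there are countably many $\sigma$, we get $P_O(Z)=1$. □

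We can now prove the main result. Condition (f) below says that the empirical distribution of a sample can be recovered when its order has been forgotten.

THEOREM 7. *The following statements are equivalent:*

(a) $\operatorname{add}(\mathcal N)=\operatorname{cof}(\mathcal N)$;

(b) *every probability on a standard space has a n.c.d. given every analytic sub-$\sigma$-field;*

(c) *every probability on a standard space has a n.c.d. given every regular sub-$\sigma$-field;*

(d) *there is a n.c.d. in Example* 1;

(e) *there is a strict n.c.d. in Example* 1;

(f) *one can assign to each countably infinite $S\subset\mathbb T$ a finitely additive probability $m_S$ on the subsets of $S$ so that, for each open $O\subset\mathbb T$,*

$$m_{S(x)}(O\cap S(x))=\lambda(O)\quad\text{for }\lambda^{\mathbb N}\text{-almost all }x.$$

*In particular, if ZFC is consistent, each of these statements is independent of ZFC.*

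PROOF. "(a) $\Rightarrow$ (b)" is contained in Theorem 4, and "(b) $\Rightarrow$ (c) $\Rightarrow$ (d)" is trivial.

"(d) $\Rightarrow$ (e)." Lemma 6 with $O=\mathbb T$ gives (6), so Lemma 3 applies.

"(e) $\Rightarrow$ (f)." Let $x$ enumerate $S$ without repetitions, and put $m_S(C)=\kappa(x)\{y:y_1\in C\}$ for $C\subset S$. By (1) this does not depend on $x$, and by (2) it is a probability on $S$. By (2) and (3),

$$m_{S(x)}(O\cap S(x))=\kappa(x)\{y:y_1\in O\}=\lambda(O)\quad\text{a.s.}$$

"(f) $\Rightarrow$ (a)." For each $N\in\mathcal N$, choose an open $O_N\supset N+\mathbb Q$ with $\lambda(O_N)<\frac12$. The set of those $x$ with distinct coordinates for which

$$m_{S(x)}(O_N\cap S(x))<\tfrac12\tag{11}$$

is saturated and includes a Borel set $Y$ of probability one. Apply Lemma 6 to $Y$, and call the resulting sets $Z_N$ and $M_N$. Then (11) holds at every $x\in Z_N$. We claim that

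$$N\subset M_L\quad\text{or}\quad L\subset M_N,\qquad\text{for all }N,L\in\mathcal N.\tag{12}$$

Otherwise, take $t\in N\setminus M_L$ and $t'\in L\setminus M_N$. The open set $O=O_N\cup O_L$ includes both $t+\mathbb Q$ and $t'+\mathbb Q$, so $P_O(Z_L)=P_O(Z_N)=1$. Hence there is $x\in Z_N\cap Z_L$ whose range $S=S(x)$ is included in $O$. Then (11) yields

$$1=m_S(S)\le m_S(O_N\cap S)+m_S(O_L\cap S)<1.$$

This contradiction proves (12).

Finally, take $\mathcal C\subset\mathcal N$ of size $\operatorname{add}(\mathcal N)$ whose union is not null. Given $L\in\mathcal N$, some $N\in\mathcal C$ is not included in $M_L$, and (12) gives $L\subset M_N$. So every null set is included in a member of $\{M_N:N\in\mathcal C\}$, and $\operatorname{cof}(\mathcal N)\le\operatorname{add}(\mathcal N)$. □

If only finite permutations are used in Example 1, Proposition 5 gives a n.c.d. in ZFC. On the other hand, when (4) fails, Proposition 5(b) shows that no Borel equivalence relation to which that of Example 1 reduces is good.

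3.2. *Wiener measure.* We now work in Example 2, where the atoms are $\sigma$-compact and are the cosets of a linear subspace. Again we look for an atom covered by two small sets, although it is typical for each of them separately.

Let $\Gamma=(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$, with Haar probability $\eta$. Split $\mathbb N$ into consecutive blocks $J_1,J_2,\ldots$ with $|J_n|=8^n$, and let $r_j=2^n$ for $j\in J_n$. Note that

$$\sum_jr_j^{-4}<\infty\qquad\text{and}\qquad\sum_je^{-r_j^2/2}<\infty.\tag{13}$$

For $a\in\Gamma$ and $z\in\Omega$, define

$$f_n(a,z)=4^{-n}\sum_{j\in J_n}\cos(r_jz_j-a_j),\qquad N_a=\{z:f_n(a,z)\not\to0\}.$$

Under $P$, the mean of $f_n(a,\cdot)$ is at most $2^ne^{-4^n/2}$ in absolute value, and its variance is at most $2^{-n}$. Hence $P(N_a)=0$ for every $a$.

LEMMA 8. *There are probability measures $\nu_{a,b}$ on $\mathcal B$, Borel in $(a,b)\in\Gamma^2$, and a Borel set $\Gamma_0\subset\Gamma$ with $\eta(\Gamma_0)=1$, such that:*

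(i) *for $\eta\times\eta$-almost all $(a,b)$, one has $z+\ell^2\subset N_a\cup N_b$ for $\nu_{a,b}$-almost all $z$;*

(ii) *if $a\in\Gamma_0$, $A\in\mathcal A$ and $P(A)=0$, then $\nu_{a,b}(A)=\nu_{b,a}(A)=0$ for $\eta$-almost all $b$.*

PROOF. Take independent random variables $X_j,\xi_j$, $j\ge1$. Here $X_j$ is $N(0,1)$, and the angle $\xi_j$ has density $1+r_j^{-1}\cos s$ with respect to the uniform law on $\mathbb R/2\pi\mathbb Z$. Set

$$U_j=r_jX_j-\xi_j,\qquad V_j=r_jX_j+\xi_j\pmod{2\pi},$$

and let $\nu_{a,b}$ be the conditional law of $X$ given $(U,V)=(a,b)$.

We first show that the law of $(U,V)$ is equivalent to $\eta\times\eta$. For integers $k,l$,

$$Ee^{i(kU_j+lV_j)}=e^{-(k+l)^2r_j^2/2}\,Ee^{i(l-k)\xi_j},$$

and the last factor vanishes if $|l-k|>1$. Among the pairs with $|l-k|\le1$, only $(0,0)$ has $k+l=0$, and each other value of $k+l$ occurs at most twice. So $(U_j,V_j)$ has a density $q_j$ with respect to the uniform law, and

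$$|q_j-1|\le4\sum_{m\ge1}e^{-m^2r_j^2/2}\le5e^{-r_j^2/2}<1.$$

By (13), $q=\prod_jq_j$ converges uniformly and is bounded away from $0$ and $\infty$. It is the density of $(U,V)$ with respect to $\eta\times\eta$.

To prove (i), consider the Borel set

$$W=\{(z,a,b):a_j+b_j=2r_jz_j\ (\mathrm{mod}\ 2\pi)\text{ for all }j,\ \text{ and }f_n(a,z)\to\tfrac12\}.$$

Since $E\cos\xi_j=1/(2r_j)$, the variable $f_n(U,X)=4^{-n}\sum_{j\in J_n}\cos\xi_j$ has mean $\frac12$ and variance at most $2^{-n}$. Thus $(X,U,V)\in W$ a.s.

Fix $(z,a,b)\in W$ and $h\in\ell^2$, and write $s_j=r_jz_j-a_j=b_j-r_jz_j$. Then

$$\begin{aligned}\cos(r_j(z_j+h_j)-a_j)+\cos(r_j(z_j+h_j)-b_j)&=2\cos s_j\cos(r_jh_j)\\&\ge2\cos s_j-r_j^2h_j^2.\end{aligned}$$

Summing over $J_n$ gives

$$f_n(a,z+h)+f_n(b,z+h)\ge2f_n(a,z)-\sum_{j\in J_n}h_j^2\longrightarrow1.$$

Hence $z+h\in N_a\cup N_b$. Since $q>0$, this proves (i).

As to (ii), let $\varphi$ be the $N(0,1)$ density. The conditional law of $X$ given $U=a$ is the product measure $Q_a$ whose $j$th factor has density proportional to $\varphi(x)(1+r_j^{-1}\cos(r_jx-a_j))$. The increasing diffeomorphism

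$$\psi_j(x)=x+r_j^{-2}\sin(r_jx-a_j)$$

has derivative $1+r_j^{-1}\cos(r_jx-a_j)$. It therefore carries this factor to the law whose density $g_j$ is proportional to $\varphi\circ\psi_j^{-1}$. Since $|\psi_j^{-1}(y)-y|\le r_j^{-2}$, the mean value theorem gives

$$\big\|(\varphi\circ\psi_j^{-1})^{1/2}-\varphi^{1/2}\big\|_2\le c\,r_j^{-2},$$

where $c<\infty$ is the $L^2(dy)$ norm of $y\mapsto\sup_{|u|\le1}|(\varphi^{1/2})'(y+u)|$. Normalizing a vector at most doubles its distance from a unit vector. So (13) yields

$$\sum_j\|g_j^{1/2}-\varphi^{1/2}\|_2^2<\infty.$$

By Kakutani's theorem [13], the image of $Q_a$ under $\psi(z)=(\psi_j(z_j))_j$ is equivalent to $P$. By (13) again, $\psi(z)-z\in\ell^2$ for every $z$, so $\psi^{-1}(A)=A$ for $A\in\mathcal A$. Consequently,

$$Q_a(A)=0\quad\text{whenever }a\in\Gamma,\ A\in\mathcal A\text{ and }P(A)=0.\tag{14}$$

By uniqueness of conditional laws, for all $a$ outside a single $\eta$-null set, the measure $Q_a$ is proportional to $\int\nu_{a,b}\,q(a,b)\,\eta(db)$. For such $a$, (14) and $q>0$ give $\nu_{a,b}(A)=0$ for almost all $b$. Since $(X,U,V)$ and $(X,V,U)$ have the same law, the same argument applies to $\nu_{b,a}$. □

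The final step adapts the argument for interchanging iterated integrals of nonmeasurable functions; see [11, 12].

THEOREM 9. *In Example* 2, *there is a strict n.c.d. if* (4) *holds, and there is no n.c.d. if $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$. Thus, if ZFC is consistent, it does not decide whether Wiener measure has a n.c.d. given the Cameron–Martin invariant events.*

PROOF. A Borel set $Y$ of probability one includes a $\sigma$-compact set $Y_0$ of probability one. Closed balls of $\ell^2$ are compact in $\mathbb R^{\mathbb N}$, so $Y_0+\ell^2$ is $\sigma$-compact and belongs to $\mathcal A$. Hence (6) holds and every n.c.d. is strict. The first assertion now follows from Theorem 4.

Suppose $\kappa$ is a n.c.d. and $\operatorname{non}(\mathcal N)<\operatorname{cov}(\mathcal N)$. For each $a\in\Gamma$, choose $A_a\in\mathcal A$ with $P(A_a)=0$ such that $\kappa(N_a)=0$ outside $A_a$. If $z+\ell^2\subset N_a\cup N_b$, then (2) and finite additivity force $z\in A_a\cup A_b$. By Lemma 8(i), there is a Borel set $D\subset\Gamma^2$ of full measure such that

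$$\nu_{a,b}(A_a)+\nu_{a,b}(A_b)\ge1\quad\text{for all }(a,b)\in D.\tag{15}$$

Shrink $\Gamma_0$ so that the $a$-section of $D$ has full measure for each $a\in\Gamma_0$. Take a nonnull set $C\subset\Gamma_0$ of size $\operatorname{non}(\mathcal N)$. For each $a\in C$, almost every $b$ satisfies $(a,b)\in D$ and $\nu_{a,b}(A_a)=0$. Since $|C|<\operatorname{cov}(\mathcal N)$, a single $b\in\Gamma_0$ does so for all $a\in C$. By (15), $\nu_{a,b}(A_b)=1$ for all $a\in C$. But Lemma 8(ii) gives $\nu_{a,b}(A_b)=0$ for almost all $a$, contradicting the choice of $C$. □

We do not know whether existence in Example 2, like existence in Example 1, is equivalent to (4).

3.3. *A counterexample in ZFC.* Condition (6) holds in both examples. It does not follow from regularity, however, and this settles the strict form of the existence problem.

THEOREM 10. *There are a probability $P$ on a compact metrizable abelian group $\Omega$, and a Borel subgroup $\Delta$, such that $P$ has no strict n.c.d. given the regular $\sigma$-field $\mathcal A=\{B\in\mathcal B:B+\Delta=B\}$.*

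PROOF. Regard $V=\{0,1\}^{\mathbb N}$ as a vector space over the field with two elements, and let $\pi$ be its Haar probability. Identify $\mathbb N$ with the nodes of the binary tree, and let $L\subset V$ consist of the indicators of the infinite branches. Then $L$ is a Cantor set. It is linearly independent, because among finitely many distinct branches each has a node lying on no other.

Take a Borel map $g:L\to L$ whose range is not Borel. Let $\Omega=V\times V$ and $P=\pi\times\delta_0$, and let $\Delta$ be the linear span of the graph of $g$. For each $n$, the map

$$(t_1,\ldots,t_n)\mapsto\sum_{k=1}^n(t_k,g(t_k))$$

is Borel and injective on the strictly increasing $n$-tuples from $L$, in lexicographic order. By the Lusin–Souslin theorem, $\Delta$ is Borel, so $\mathcal A$ is regular. The projection $W$ of $\Delta$ on the second factor is the span of $g(L)$. Since $W\cap L=g(L)$, the set $W$ is not Borel.

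Let $Y=V\times\{0\}$, so that $P(Y)=1$ and $[Y]=V\times W$. If a strict n.c.d. exists, Lemma 3 gives $A\in\mathcal A$ with $A\subset V\times W$ and $P(A)=1$. The section $A^w=\{v:(v,w)\in A\}$ is empty if $w\notin W$. If $w\in W$, it is a translate of $A^0$, so $\pi(A^w)=1$. Therefore $W=\{w:\pi(A^w)=1\}$, which is a Borel set by Fubini's theorem. This is a contradiction. □
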